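\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\pp}{\bar p}
\newcommand{\qq}{\bar q}
\newcommand{\mm}{\bar m}
\newcommand{\IS}{\mathbf{IS}}
\newcommand{\IC}{\mathbf{IC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Self-dual intersection space complexes on algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

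\begin{abstract}
We construct Verdier self-dual intersection space complexes on complex quasi-projective varieties, with no hypothesis on the singularities, the depth or the link bundles. In dimension at most four, every stratification has an algebraic refinement carrying a self-dual complex that satisfies the axioms of Agust\'in and Fern\'andez de Bobadilla. In arbitrary dimension the same holds once an isomorphism in these axioms is weakened, in a single degree, to an epimorphism. With this weakening only the singular strata have to be refined, and the complex can be chosen to be a complex of mixed Hodge modules that is Witt equivalent to the intersection complex. A fourfold shows that the weakening cannot be avoided if the regular part is kept as a stratum. The tools are algebraic surgery along strata and a splitting theorem for families of links of surface singularities.
\end{abstract}
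\maketitle

\section{Introduction}

Intersection cohomology restores Poincar\'e duality on a singular space by keeping the low degree cohomology of the links. Banagl's intersection spaces \cite{Ban} keep the high degree cohomology instead. For conifolds the first theory sees a small resolution and the second one a smoothing, which suggests that the two are related by mirror symmetry. The second theory, however, is available for few spaces. Banagl and Maxim \cite{BM} asked to which singularities it extends, whether it comes from a sheaf complex, and whether it carries a Hodge structure.

Let us recall what is known. For isolated hypersurface singularities there is a perverse sheaf, self-dual under a condition on the monodromy \cite{BBM}. Two strata are treated in \cite{BC} under conditions on the link bundle. Agust\'in and Fern\'andez de Bobadilla \cite{AF} gave axioms [AXS1] for intersection space complexes in any depth. They found obstructions to existence, and an algebraic variety on which these do not vanish. Together with Essig \cite{AEF} they obtained self-dual complexes when all link bundles are compatibly trivialized, as happens for toric varieties, and they pointed to nontrivial link bundles as the next problem. Geske \cite{Ge} has a theory with duality for all projective varieties. It modifies a neighbourhood of the whole singular set at once, and produces a complex of vector spaces rather than of sheaves.

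In this paper we treat all quasi-projective varieties. The axioms [AXS1] ask that the stalk at a singular point vanish up to a cut-off degree, and that above it the stalk map isomorphically to the cohomology of the link. We call a complex a \emph{stable intersection space complex} if it satisfies these axioms, except that in the first degree above the cut-off the map is only required to be onto. Its kernel is a local system on the stratum, the \emph{excess}. So the complexes of \cite{AF} are the stable ones with zero excess.

Throughout, $X$ is a complex quasi-projective variety of pure dimension $n$, with an algebraic Whitney stratification whose open stratum is $U$. The perversities $\pp$ and $\qq$ are complementary, and $\mm$ is the middle one.

\begin{thm}[Main Theorem]\label{thm:A}
There is a refinement of the stratification, with the same open stratum $U$, and for every perversity $\pp$ a stable intersection space complex $\IS_{\pp}$, with the following properties.
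\begin{itemize}
\item $\IS_{\pp}$ is an object of the derived category of mixed Hodge modules.
\item The Verdier dual of $\IS_{\pp}$ is $\IS_{\qq}(n)[2n]$. In particular $\IS_{\mm}$ is self-dual.
\item $\IS_{\mm}[n]$ is Witt equivalent to the intersection complex $\IC_X$.
\item If $X$ is projective, there are isomorphisms of mixed Hodge structures
\[H^k(X,\IS_{\pp})^\vee\cong H^{2n-k}(X,\IS_{\qq})(n).\]
The pairing on $H^n(X,\IS_{\mm})$ has the same Witt class as the one on $IH^n(X)$. So its signature is the Goresky--MacPherson signature.
\item If $X$ is projective, $H^k(X,\IS_{\mm})$ is $H^k_c(U)$ for $k<n$ and $H^k(U)$ for $k>n$.
\end{itemize}
\end{thm}

The last item extends Banagl's formula for isolated singularities. Together with the previous item, it shows that the middle perversity groups depend on our choices only through hyperbolic summands in degree $n$. This is the reason for the word stable.

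If divisors in the regular part are also allowed as strata, the excess can be removed in low codimension.

\begin{thm}\label{thm:B}
Some refinement of the stratification carries stable intersection space complexes $\IS_{\pp}$ for all perversities, such that the Verdier dual of $\IS_{\pp}$ is $\IS_{\qq}[2n]$ and the excess vanishes on every stratum of codimension at most $2$ or of dimension at most $1$.

In particular, if $n\le4$ these complexes satisfy the unmodified axioms \textup{[AXS1]}, and $\IS_{\mm}$ is a self-dual intersection space complex.

If $\dim(X\setminus U)\le1$, for instance if $X$ is a normal threefold and $U$ is its regular part, the same conclusion holds for a refinement with open stratum $U$.
\end{thm}

In the last assertion, existence was proved in \cite[Section 9]{AF}, and self-duality is what we add. From dimension four on, one has to choose between an excess and a smaller open stratum.

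\begin{thm}\label{thm:C}
There is a normal projective fourfold that has no middle perversity intersection space complex for any algebraic Whitney stratification whose open stratum is the regular part.
\end{thm}

Here is an outline of the method. In perverse degrees, $\IC_X$ has stalks in negative degrees and costalks in positive degrees along the singular strata. The stable axioms say that the stalks lie in degrees $\ge0$ and the costalks in degrees $\le0$. We pass from the first condition to the second by killing the costalks, one stratum at a time, by algebraic surgery. The obstruction to a surgery is a morphism from positive to negative degrees. On an algebraic variety such a morphism factors through a perverse sheaf, and so it can be cancelled by a hyperbolic summand. For Theorem~\ref{thm:B} we need an actual splitting of the link complex in codimension two. We resolve the transversal surface singularities and put a new stratum through each node of the exceptional curves. With a suitable framing this stratum cuts the link, cohomologically, along the plumbing tori. Further strata take care of the Euler classes of the remaining circle bundles.

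Several ideas come from elsewhere. Our inequalities are those that define tilting perverse sheaves, and more generally the heart of a glued weight structure \cite{Bo}. Beilinson, Bezrukavnikov and Mirkovi\'c \cite[1.1]{BeBM} use Beilinson's theorem \cite{Be1} to remove the obstruction to a tilting extension, and Lemma~\ref{lem:ext} is a form of their argument. The surgery of Lemma~\ref{lem:surgery} is due to Ranicki \cite{Ra}; see \cite{Bal,SW} for triangulated categories and perverse sheaves. The complex $\Xi$ of Section~\ref{sec:framed} is a shift of Beilinson's maximal extension \cite{Be2}. The use of a holomorphic two-form in Theorem~\ref{thm:C} goes back to Mumford \cite{Mu}, and the example was suggested by the zero-cycle studied in \cite{GG}.

We do not know whether the unmodified axioms can be met on every variety of dimension $n\ge5$. We do not claim that the complexes of Theorem~\ref{thm:B} lift to mixed Hodge modules. All our results concern sheaf complexes, and their realization by pairs of spaces is not addressed.

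\section{Notation}\label{sec:not}

Dimensions are complex. Sheaves have rational coefficients and live in the classical topology, and all functors are derived. A stratification is a filtration $X=X_n\supset X_{n-1}\supset\dots$ by closed subvarieties, where each stratum $X_k\setminus X_{k-1}$ is empty or smooth of pure dimension $k$ and the Whitney conditions hold. In a refinement, each component of a new stratum lies in an old stratum.

For a variety $Y$, let $\cA(Y)$ be either the category of algebraic mixed Hodge modules or that of algebraically constructible perverse sheaves, and put $\cD(Y)=D^b\cA(Y)$. In the second case $\cD(Y)$ is the constructible derived category, by \cite{Be1}. In the first case it has the six operations and Verdier duality, compatibly with a t-exact functor to that category \cite{Sa}. The symbols $\cD^{\le a}$, $\cD^{\ge a}$, $\pH^a$ and $\tau$ refer to the t-structure with heart $\cA(Y)$. The symbols $\sigma_{\ge a}$ and $\sigma_{\le a}$ denote the stupid truncations of a complex of objects of $\cA(Y)$. Ordinary cohomology sheaves are written $\cH^a$.

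We write $\DD$ for Verdier duality, followed by the Tate twist $(-n)$ in the Hodge case. It is exact on $\cA(Y)$ and acts termwise on complexes. We fix the sign of $\id\cong\DD\DD$ so that the Poincar\'e duality isomorphism of $\Q_U[n]$ is symmetric.

If $W\subset Y$ is closed, $i$ is the inclusion of its complement and $F$ is a complex defined at least on that complement, the \emph{link complex} is
\[K_W(F)=(i_*i^*F)|_W.\]
A complex is \emph{formal} if it is isomorphic to the direct sum of its shifted ordinary cohomology sheaves.

We use freely that constructible complexes have locally constant cohomology, that the Whitney conditions hold, and that algebraic families are topologically locally trivial, over dense Zariski open subsets \cite{Ve}.

\section{Stable intersection space complexes}

Let $S$ be the stratum of codimension $c\ge1$ and $\theta:S\to X$ its inclusion. A complex $B$, constructible for the stratification, satisfies the axioms [AXS1] of \cite{AF} for $\pp$ if, for all such $S$:
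\begin{enumerate}[label=(\alph*)]
\item $B|_U\cong\Q_U$;
\item $\cH^k(B)=0$ for $k\notin[0,2n]$;
\item $\cH^k(\theta^*B)=0$ for $k\le\qq(2c)$;
\item $\cH^k(\theta^*B)\to\cH^k(K_S(B))$ is an isomorphism for $k>\qq(2c)$.
\end{enumerate}
Here $K_S$ is computed in the complement of the deeper strata.

\begin{mydef}
$B$ is a \emph{stable intersection space complex} if it satisfies these axioms, except that for $k=\qq(2c)+1$ the morphism in (d) is only required to be surjective. The kernel of that morphism is the \emph{excess} of $B$ along $S$.
\end{mydef}

From now on we mostly work with $T=B[n]$, to which we apply the same terminology. Put
\[a(c)=\qq(2c)+1-c.\]
Along $S$, the degree $\qq(2c)+1$ for $B$ is the perverse degree $a(c)$ for $T$. Passing to the complementary perversity changes the sign of $a$, and $a=0$ for the middle perversity.

\begin{lemma}\label{lem:ineq}
Let $T$ be constructible for the stratification, with $T|_U\cong\Q_U[n]$. Then $T$ is a stable intersection space complex if and only if
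\begin{equation}\label{eq:ineq}
\theta^*T\in\cD^{\ge a(c)},\qquad \theta^!T\in\cD^{\le a(c)}
\end{equation}
for every $c\ge1$. Its excess is, up to shift, the image of $\pH^{a(c)}\theta^!T\to\pH^{a(c)}\theta^*T$. Consequently $\DD T$ is stable for the complementary perversity, with the dual excess.
\end{lemma}

\begin{proof}
The first inequality is (c). The triangle $\theta^!T\to\theta^*T\to K_S(T)$ shows that the second inequality is equivalent to the weakened axiom (d), and it identifies the excess.

To deduce (b), we show by induction on $c$ that the stalks of $B$ in codimension $c$ lie in degrees $[0,2c]$. A stratum of codimension $c'<c$ meets the link in real dimension $2(c-c')-1$. So the cohomology of the link lies in degrees at most $2c-1$, and $\qq(2c)+1\le 2c-1$ as well. The last assertion holds because $\DD$ exchanges $\theta^*$ and $\theta^!$.
\end{proof}

Let $j:S\to Y$ be a closed embedding, $i:V\to Y$ its complement, $T_V\in\cD(V)$ and $K=K_S(T_V)$. Any distinguished triangle $K'\to K\to K''$ gives an extension $T$ of $T_V$, namely the fibre of $i_*T_V\to j_*K''$. It satisfies
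\begin{equation}\label{eq:glue}
j^*T\cong K',\qquad j^!T\cong K''[-1].
\end{equation}
Every extension arises in this way. Thus an extension is determined by its \emph{attaching map} $j^*T\to K$, up to an isomorphism that is the identity on $V$.

\begin{lemma}\label{lem:ext}
For every integer $a$, the object $T_V$ has an extension with $j^*T\in\cD^{\ge a}$ and $j^!T\in\cD^{\le a}$. If $K\to\tau_{\ge a}K$ has a section, the extension can be chosen with zero excess.
\end{lemma}

\begin{proof}
Represent $K$ by a bounded complex in $\cA(S)$ and use the triangle $\sigma_{\ge a}K\to K\to\sigma_{\le a-1}K$. For the second assertion use the section as attaching map.
\end{proof}

The second assertion is the construction of \cite[Theorem 7.3]{AF}. A section exists for every $a$ if $S$ is smooth and $K$ is formal with locally constant cohomology.

\section{Surgery along a stratum}

A \emph{form} on $P$ is a morphism $\phi:P\to\DD P$ with $\DD\phi=\phi$. It is \emph{nondegenerate} if it is an isomorphism in the derived category. For $v:L\to P$ put $v^*\phi=\DD v\circ\phi\circ v$, and call $v$ \emph{isotropic} if $v^*\phi=0$.

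We shall use the following observation both for complexes and in the derived category. Suppose that $v^*\phi=g\circ e$, with $e:L\to J$ and $g:J\to\DD L$. Give $J\oplus\DD J$ the hyperbolic form. Then
\begin{equation}\label{eq:hyp}
(v,\,e,\,-\tfrac12\DD g):L\longrightarrow P\oplus J\oplus\DD J
\end{equation}
is isotropic, because the form pulls back to $v^*\phi-\frac12(ge+\DD(ge))=0$.

\begin{lemma}[Algebraic surgery]\label{lem:surgery}
Let $\phi$ be a nondegenerate form on $P\in\cD(Y)$ and let $v:L\to P$ be isotropic. There are distinguished triangles
\[N\xrightarrow{\alpha}P\xrightarrow{\DD v\circ\phi}\DD L,\qquad L\longrightarrow N\xrightarrow{\beta}T,\]
and a nondegenerate form $\psi$ on $T$, such that
\begin{equation}\label{eq:lag}
N\xrightarrow{(\alpha,\beta)}P\oplus T\xrightarrow{(\DD\alpha\circ\phi,\,-\DD\beta\circ\psi)}\DD N
\end{equation}
is also part of a distinguished triangle.
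\end{lemma}

\begin{proof}
After replacing $P$ by a complex that maps quasi-isomorphically to it, $\phi$ is a chain map. Averaging with its dual makes it symmetric as a chain map. After a similar replacement of $L$, the morphism $v$ is a chain map and $v^*\phi$ is null-homotopic. Then $v^*\phi$ factors through the inclusion $e$ of $L$ in the contractible complex $J=\operatorname{cone}(\id_L)$. Replace $P$ and $v$ by \eqref{eq:hyp}. This changes nothing in the derived category, and now
\[L\xrightarrow{\,v\,}P\xrightarrow{\DD v\circ\phi}\DD L\]
has zero composite as a sequence of chain maps. Its first arrow is injective, because $e$ is, and its second arrow is surjective, because $\DD e$ is.

Let $N$ be the kernel of the second arrow and $T=N/L$. The triple $(\id,\phi,\id)$ is a symmetric morphism from this sequence to its dual. It induces a form $\psi$ on the middle homology $T$, and $\psi$ is a quasi-isomorphism by the five lemma. Finally, $\phi$ induces a quasi-isomorphism $P/L\to\DD N$, so the exact sequence $0\to N\to P\oplus T\to P/L\to0$ gives \eqref{eq:lag}.
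\end{proof}

Two nondegenerate forms are \emph{Witt equivalent} if they are connected by surgeries and by adding hyperbolic summands. If $Y$ is projective, \eqref{eq:lag} shows that the image of $H^0(Y,N)$ is its own orthogonal in $H^0(Y,P)\oplus H^0(Y,T)$, for the pairing given by $\phi$ and $-\psi$. Hence Witt equivalent forms induce Witt equivalent pairings on $H^0$.

\begin{prop}\label{prop:stratum}
Let $\phi$ be a nondegenerate form on $P\in\cD(Y)$ and let $\theta:S\to Y$ be a locally closed embedding. There is a Witt equivalent object $T$ that agrees with $P$, together with its form, outside the closure of $S$, and satisfies
\[\theta^*T\in\cD^{\ge0},\qquad\theta^!T\in\cD^{\le0}.\]
\end{prop}

\begin{proof}
Represent $\theta^!P$ by a bounded complex in $\cA(S)$ and let $C=\sigma_{\ge1}\theta^!P$. Then $C\in\cD^{\ge1}$, and the cone of $C\to\theta^!P$ lies in $\cD^{\le0}$. Let $v:\theta_!C\to P$ be the adjoint morphism. Under
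\[\Hom(\theta_!C,\DD\theta_!C)=\Hom(\theta_!C,\theta_*\DD C)=\Hom(C,\DD C),\]
the form $v^*\phi$ corresponds to a morphism $\gamma:C\to\DD C$.

We claim that $\gamma$ factors through an object $M$ of $\cA(S)$. Represent it by a quasi-isomorphism $C'\to C$ and a chain map $C'\to\DD C$. Since $\DD C$ has no terms in positive degrees, the chain map factors through the quotient $\sigma_{\le0}C'$. Since $C'$ is exact in negative degrees, this quotient has cohomology only in degree $0$. This proves the claim.

It follows that $v^*\phi$ factors through $\theta_!M$. By \eqref{eq:hyp} we obtain an isotropic morphism
\[\theta_!C\longrightarrow P\oplus\theta_!M\oplus\theta_*\DD M.\]
Let $N$ and $T$ be the result of surgery on it. Nothing has changed outside the closure of $S$. On $S$ we have triangles
\begin{equation}\label{eq:onS}
\theta^*N\to\theta^*P\oplus M\oplus\DD M\to\DD C,\qquad C\to\theta^*N\to\theta^*T.
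\end{equation}
The component $\theta^*P\to\DD C$ is dual to $C\to\theta^!P$, so its fibre lies in $\cD^{\ge0}$. The object $\theta^*N$ is an extension of $M\oplus\DD M$ by this fibre, so it lies in $\cD^{\ge0}$ too. As $C[1]\in\cD^{\ge0}$, the second triangle gives $\theta^*T\in\cD^{\ge0}$. The other inequality follows from $T\cong\DD T$.
\end{proof}

\begin{cor}\label{cor:sd}
In Lemma~\ref{lem:ext}, suppose that $a=0$ and that $T_V$ has a nondegenerate form. Then in both assertions $T$ can be chosen with a nondegenerate form extending it.
\end{cor}

\begin{proof}
Let $P$ be the extension with attaching map $\tau_{\le-1}K\to K$. By \eqref{eq:glue}, $j^*P\in\cD^{\le-1}$ and $j^!P\in\cD^{\ge1}$, and the same holds for $\DD P$. For two objects $P,P'$ with these properties, $\Hom(j^*P,j^!P')$ and $\Hom(j^*P,j^!P'[1])$ vanish, so morphisms on $V$ extend uniquely. Thus the form extends to a nondegenerate form on $P$. Proposition~\ref{prop:stratum} gives the first assertion.

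In its proof we may take $C=j^!P=(\tau_{\ge0}K)[-1]$. Then $\gamma$ is the natural morphism $j^!P\to j^*P\cong\DD C$, which is the connecting morphism of the truncation triangle of $K$. If $K\to\tau_{\ge0}K$ has a section, then $\gamma=0$ and we take $M=0$. Now \eqref{eq:onS} gives $j^*N=0$ and $j^*T\cong\tau_{\ge0}K$. The surjection $\pH^0j^*T\to\pH^0K$ is between objects of the same finite length, so the excess is zero.
\end{proof}

\section{Framed divisors and links in codimension two}\label{sec:framed}

In this section we work with constructible complexes, without Hodge structures. Our aim is to make all link complexes in codimension two formal.

\subsection{Framings}
Let $D$ be a smooth closed hypersurface in a complex manifold $Y$. The complex $K_D(\Q)$ is the direct image of the constant sheaf on the normal circle bundle. A \emph{framing} of $D$ is a nowhere vanishing holomorphic section $s$ of the conormal bundle. The argument of $s$ defines a class
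\[[s]\in H^1(D,K_D(\Q))=\Hom(\Q_D[-1],K_D(\Q)),\]
and $(1,[s]):\Q_D\oplus\Q_D[-1]\to K_D(\Q)$ is an isomorphism. For an invertible function $f$, let $[f]$ be the pull-back of the generator of $H^1(\C^*)$. Then $[dh]=[h]$ for an equation $h$ of $D$, and $[us]=[s]+[u]$ for a unit $u$ on $D$. In particular
\begin{equation}\label{eq:unit}
[us]=[s]\quad\text{if }|u-1|<1.
\end{equation}

\begin{mydef}
$\Xi(D,s)$ is the extension of $\Q_{Y\setminus D}$ with attaching map $[s]$. We write $\Xi$ for the complex $\Xi(\{0\},dz)$ on $\C$.
\end{mydef}

Both the restriction and the corestriction of $\Xi(D,s)$ to $D$ are $\Q_D[-1]$. It is an intersection space complex of $Y\supset D$ for every perversity, since $\qq(2)=0$. It depends only on $[s]$ and commutes with pull-back by submersions.

The complex $\Xi$ is the only intersection space complex of $\C\supset\{0\}$, so $\Xi[1]$ is self-dual. Suppose that $s=dh$ for an equation $h$ of $D$ defined near $D$. Then $\Xi(D,s)[\dim Y]$ and its dual both equal $h^*\Xi[\dim Y]$ near $D$. They therefore have the same attaching map, and Poincar\'e duality on $Y\setminus D$ extends to an isomorphism between them.

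\subsection{Two local models}

\begin{lemma}[Marked points]\label{lem:mark}
On $\C^2$ with coordinates $x,z$, let $E=\{x=0\}$ and $F=z^*\Xi$. For every integer $m$, the class $[z^mdx]$ on $E\setminus\{0\}$ extends to a morphism $\rho:\Xi[-1]\to K_E(F)$. Together with the natural morphism $\Xi=F|_E\to K_E(F)$, it gives an isomorphism $\Xi\oplus\Xi[-1]\cong K_E(F)$.
\end{lemma}

\begin{proof}
The classes $1$ and $[x]$ identify $K_E(F)$ with $\Xi\oplus\Xi[-1]$. The class $[z]$ on $\C^*$ extends to a morphism $\xi:\Xi[-1]\to\Xi$. Indeed, if $j$ is the inclusion of the origin, the obstruction lies in $\Hom(j^*\Xi,j^!\Xi[2])=\Hom(\Q[-1],\Q[1])=0$. Take $\rho=(m\xi,\id)$.
\end{proof}

\begin{lemma}[Nodes]\label{lem:node}
On $\C^2$ with coordinates $x_1,x_2$, let $E=\{x_1x_2=0\}$ and $t=x_1/x_2$. Let $F=\Xi(\{t=1\},dt)$ on $\C^2\setminus E$, and let $\iota:E\setminus\{0\}\to E$ be the inclusion. Let $y$ be the framing of $E\setminus\{0\}$ that equals $dx_1/x_2$ on $\{x_1=0\}$ and $dx_2/x_1$ on $\{x_2=0\}$. Then $[y]$ extends to a morphism
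\[\rho:\iota_*\Q[-1]\longrightarrow K_E(F)\]
that is an isomorphism on the stalks at the origin.
\end{lemma}

\begin{proof}
View $t$ as a map $\C^2\setminus\{0\}\to\PP^1$, and let $k$ be the inclusion of its source in $\C^2$. For a complex $A$ on $\PP^1$ put $\Phi(A)=(k_*t^*A)|_E$. The stalk of $\Phi(A)$ at the origin is $H^*(S^3,t^*A)$. By the Gysin sequence of the Hopf fibration it vanishes if $H^*(\PP^1,A)=0$. Thus:
\begin{itemize}
\item[$(*)$] if a morphism is an isomorphism on $H^*(\PP^1,-)$, then its image under $\Phi$ is an isomorphism at the origin.
\end{itemize}

Let $A$ be the direct image of $\Xi(\{1\},dt)$ under $\C^*\to\PP^1$. By smooth base change $\Phi(A)=K_E(F)$. The complex $\Xi(\{1\},dt)$ is the fibre of a morphism from the direct image of $\Q_{\C\setminus\{0,1\}}$ to $\Q_{\{1\}}$, and this morphism is bijective on $H^0$. So $H^*(\PP^1,A)$ is concentrated in degree $1$, where it equals $H^1(\C\setminus\{0,1\})$. It has the basis
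\[\alpha_1=[t/(t-1)],\qquad\alpha_2=[1/(t-1)].\]
The class $\alpha_1$ vanishes outside the arc $\Gamma_1=[0,1]$, and $\alpha_2$ vanishes outside the arc $\Gamma_2=[1,\infty]$. Lifting them to classes with these supports gives a morphism
\[(\Q_{\Gamma_1}\oplus\Q_{\Gamma_2})[-1]\longrightarrow A\]
to which $(*)$ applies. Let $\rho$ be its image under $\Phi$.

The restriction $\Q_{\Gamma_1}\oplus\Q_{\Gamma_2}\to\Q_{\{0\}}\oplus\Q_{\{\infty\}}$ is an isomorphism on the stalks at $0$ and $\infty$, and $(*)$ applies to it as well. So it identifies the source of $\rho$ with $\Phi(\Q_{\{0\}}\oplus\Q_{\{\infty\}})[-1]=\iota_*\Q[-1]$. Finally, the germ of $\alpha_1$ at $0$ is $[t]$ and the germ of $\alpha_2$ at $\infty$ is $[1/t]$. Hence $\rho$ restricts to $[y]$.
\end{proof}

\subsection{The splitting theorem}

\begin{prop}\label{prop:split}
There are a closed subvariety $Z'\supset X_{n-2}$ of codimension at least $2$ in $X$, and a complex $T$ on $X\setminus Z'$ with a nondegenerate form, such that:
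\begin{enumerate}[label=\textup{(\roman*)}]
\item $T$ is an intersection space complex for a refinement of the stratification of $X\setminus Z'$ whose strata have codimension at most $1$;
\item for every component $W$ of $Z'$ of codimension $2$, the complex $K_{Z'}(T)$ is formal on a dense open subset of $W$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a resolution.} Normalizing and applying Hironaka's theorem, we find a closed subset $Z\supset X_{n-2}$ of codimension at least $2$ and a projective birational morphism $\pi:Y\to X$ with the following properties. The variety $Y$ is smooth, and $\pi$ is finite over $X\setminus Z$ and an isomorphism over $U\setminus Z$. The set $E=\pi^{-1}(Z)$ and the closure $\Delta$ of $\pi^{-1}(X_{n-1}\setminus Z)$ are divisors, and $E+\Delta$ has simple normal crossings.

Let $E_\eta$ be the union of the fibres of $E$ over the generic points of the components of $Z$ of codimension $2$. It is a nodal curve over a product of function fields. Its closed points are points of codimension $2$ of $Y$. The divisor $\Delta$ meets it transversally at smooth points.

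\emph{Step 2: a framed divisor.} Let $I$ and $I'$ be disjoint finite sets of closed points of $E_\eta$. Twist the ideal of the closure $\bar I$ by an ample line bundle so that it is globally generated, and take the zero divisor of a general section. This divisor misses $I'$. At a point of $I$ it is regular and transversal to each branch of $E$, because the sections generate the maximal ideal there. Outside $\bar I$ it is smooth and transversal to any given finite collection of smooth subvarieties, by Bertini's theorem. We use this construction twice, asking for transversality to the components of all the previous divisors and to their intersections.

First let $I$ consist of the nodes of $E_\eta$ and of one smooth point outside $\Delta$ on each component of $E_\eta$. Let $I'=\Delta\cap E_\eta$, and call the resulting divisor $D_1$. At each node choose equations $x_1,x_2$ of the two branches of $E$, scaled so that $D_1=\{x_1=x_2\}$.

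By weak approximation, each component of $E_\eta$ has a nonzero rational section $y$ of its conormal bundle with the following property. At every node, $y$ is the framing of Lemma~\ref{lem:node} multiplied by a unit whose value at the node is $1$.

Now let $I'=(\Delta\cup D_1)\cap E_\eta$, and let $I$ be the set of zeros and poles of $y$ outside $I'$. Call the resulting divisor $D_2$, and put $D=\Delta+D_1+D_2$. Outside $E$ this divisor has simple normal crossings. Call the points of $D\cap E_\eta$ other than the nodes \emph{marked}. At a marked point $D$ is regular and transversal to $E$. Every component of $E_\eta$ contains a marked point, and every zero or pole of $y$ is a node or is marked.

Using weak approximation again, choose on each component of $D$ a nonzero rational section $s$ of the conormal bundle such that:
\begin{itemize}
\item $s$ is a generator at the marked points, and at the generic points of the double locus of $D\setminus E$;
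\item at each node, $s$ is $d(x_1/x_2)$ multiplied by a unit with value $1$.
\end{itemize}
There is a rational function $h$ on $Y$ that vanishes simply along $D$ and has $dh=s$ there. To find it, lift $s$ to the semilocal ring of the generic points of $D$.

Choose a closed set $Z'\supset Z$ of codimension at least $2$ such that, over $X\setminus Z'$, the function $h$ is an equation of $D$ near $D$, the image $\pi(D)$ is smooth, and $D=\pi^{-1}(\pi(D))$ is \'etale over it. Over $X\setminus Z'$ put
\[F=\Xi(D,s),\qquad T=\pi_*F[n].\]
As $\pi$ is finite there, $T$ satisfies (i), and Poincar\'e duality on the open stratum extends to a morphism $T\to\DD T$. Average this morphism with its dual. The result is a form extending Poincar\'e duality. It is nondegenerate, because the restrictions of $T$ and $\DD T$ to the singular stratum both map isomorphically to $\tau_{\ge0}$ of the link complex.

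To prove (ii) we may shrink $X$ around the generic point of $W$. So we assume that $Z'=W$ is smooth.

\emph{Step 3: the case $W\not\subset Z$.} We may assume that $\pi^{-1}(W)$ is finite \'etale over $W$. Then $K_W(T)$ is the sum of the direct images of the complexes $K_{W'}(F)[n]$, where $W'$ runs over the components of $\pi^{-1}(W)$. After shrinking, $W'$ is the zero set of a submersion $(z,w)$ to $\C^2$ defined near $W'$, and one of the following holds there:
\begin{itemize}
\item $D$ is empty;
\item $D=\{z=0\}$ and $s=w^mdz$ for some integer $m$;
\item $D=\{zw=0\}$, and $s$ is $dz$ on the first branch and $dw$ on the second.
\end{itemize}
Units have been absorbed in $z$ and $w$. In each case $F$ is pulled back from $\C^2\setminus\{0\}$. By smooth base change $K_{W'}(F)$ is pulled back from a point, so it is formal. Hence $K_W(T)$ is formal.

\emph{Step 4: the case $W\subset Z$.} Let $p:E\to W$ be the projection, so that $K_W(T)=p_*K_E(F)[n]$. Let $\Sigma$ and $Q$ be the closures of the nodes and of the marked points. After shrinking, they are disjoint and finite \'etale over $W$, and $D\cap E=\Sigma\cup Q$. We may also assume that $(E,\Sigma,Q)$ is topologically locally trivial over $W$, that $y$ is a framing of $E\setminus(\Sigma\cup Q)$, and that $s$ is a framing of $D\setminus\Sigma$.

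Let $\iota:E^\circ=E\setminus\Sigma\to E$ be the inclusion. The complex $F$ extends to $Y\setminus\Sigma$ as $\Xi(D,s)$. Let $G$ be the restriction of this extension to $E^\circ$. There is a natural morphism $\iota_!G\to K_E(F)$. We construct a second morphism
\[\rho:\iota_*G[-1]\longrightarrow K_E(F).\]
On $E\setminus(\Sigma\cup Q)$ we have $G=\Q$, and we take $[y]$. Near each component of $Q$, after shrinking, choose equations $z$ of $D$ and $x$ of $E$ with $s=dz$ and $y=z^mdx$, and pull back the morphism of Lemma~\ref{lem:mark}. Near $\Sigma$ use the submersion $(x_1,x_2)$. The units that compare $s$ and $y$ with the framings of Lemma~\ref{lem:node} equal $1$ along $\Sigma$. By \eqref{eq:unit}, on a classical neighbourhood of $\Sigma$ both $F$ and $[y]$ are pulled back from that lemma, and we pull back its morphism.

We now have morphisms on two open subsets covering $E$, namely $E\setminus(\Sigma\cup Q)$ and a neighbourhood of $\Sigma\cup Q$. They agree on the intersection. By the Mayer--Vietoris sequence for $\Hom$, they are restrictions of a global morphism $\rho$. The sum
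\begin{equation}\label{eq:split}
\iota_!G\oplus\iota_*G[-1]\longrightarrow K_E(F)
\end{equation}
is an isomorphism. This holds outside $\Sigma\cup Q$ because $y$ is a framing, and along $Q$ by Lemma~\ref{lem:mark}. It holds along $\Sigma$ by Lemma~\ref{lem:node}, since $\iota_!G$ vanishes there.

The stalks of $p_*\iota_!G$ and $p_*\iota_*G$ at $w\in W$ are $H^*_c(E^\circ_w,G)$ and $H^*(E^\circ_w,G)$. The complex $G$ has no cohomology in negative degrees, and $\cH^0(G)$ is the extension by zero of the constant sheaf on the complement of $Q$. Since $Q$ meets every component of $E^\circ_w$, both groups vanish in degrees $\le0$. The restriction of $G[1]$ to the curve $E^\circ_w$ is self-dual, so they also vanish in degrees $\ge2$. Therefore \eqref{eq:split} exhibits $p_*K_E(F)$ as the direct sum of a local system in degree $1$ and a local system in degree $2$. This proves (ii).
\end{proof}

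\section{The self-dual intersection space complex}

Both existence proofs build a refinement $X'_\bullet$ by descending induction. Suppose that $X'_k\supset X_k$ is closed of dimension at most $k$ and that its complement has been stratified. Choose a smooth affine open subset $S\subset X'_k$, empty or of pure dimension $k$, such that $\dim(X'_k\setminus S)<k$. We require that each component of $S$ lie in an old stratum, and that the Whitney conditions hold with respect to the strata already built. We may still replace $S$ by a dense affine open subset, and we then put $X'_{k-1}=X'_k\setminus S$.

A perversity enters only through the function $a$, and there are finitely many such functions. We treat them simultaneously. For each pair $\{a,-a\}$ with $a\ne0$ we construct one of the two complexes and define the other as its dual, using Lemma~\ref{lem:ineq}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
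Work with mixed Hodge modules and start from $X'_{n-1}=X_{n-1}$. For $a\ne0$, begin with $\Q_U[n]$ and extend across each $S$ by Lemma~\ref{lem:ext}.

For $a=0$, begin with $\IC_X$ and its nondegenerate form on all of $X$. At each step apply Proposition~\ref{prop:stratum} to $S$. This establishes \eqref{eq:ineq} along $S$ and changes nothing on the earlier strata.

After each step, shrink $S$ so that the complexes and their duals have locally constant cohomology on it. At the end, Lemma~\ref{lem:ineq} shows that we have stable intersection space complexes $T_{\pp}$ with $\DD T_{\pp}\cong T_{\qq}$, and $T_{\mm}$ is Witt equivalent to $\IC_X$. Put $\IS_{\pp}=T_{\pp}[-n]$. This gives the first three items. The fourth follows by taking hypercohomology and using the discussion after Lemma~\ref{lem:surgery}.

For the last item let $X$ be projective. The strata $S$ other than $U$ are affine. By Artin's theorem, compactly supported cohomology on an affine variety takes $\cD^{\ge0}$ to degrees $\ge0$. So $H^k_c(S,T_{\mm})=0$ for $k<0$, and hence $H^k(X\setminus U,T_{\mm})=0$ for $k<0$. Thus $H^{k+n}_c(U)\to H^k(X,T_{\mm})$ is an isomorphism for $k<0$. The case $k>0$ is dual.
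\end{proof}

\begin{rem}
One can also perform the surgeries along the given strata, without any refinement. This gives a self-dual complex of mixed Hodge modules that satisfies \eqref{eq:ineq} on those strata. Its cohomology need not be locally constant along them.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Work with perverse sheaves. Start from $X'_{n-2}=Z'$ and the complex $T$ of Proposition~\ref{prop:split}, which serves for all perversities. Extend across each $S$ by Lemma~\ref{lem:ext}, or by Corollary~\ref{cor:sd} for the middle perversity. Shrink $S$ before each step so that the link complexes have locally constant cohomology, and again afterwards as in the previous proof.

If $S$ has codimension $2$, we may assume that the link complex is formal, by Proposition~\ref{prop:split}. If $\dim S\le1$, then $S$ has the homotopy type of a graph, since it is affine. So $\Hom(L,L'[k])=0$ for local systems $L,L'$ on $S$ and $k\ge2$, and again the link complexes are formal. In both cases we choose the extensions with zero excess. When $n\le4$, every stratum has codimension at most $2$ or dimension at most $1$.

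If $\dim(X\setminus U)\le1$, start instead from $\Q_U[n]$. Then only the case $\dim S\le 1$ occurs.
\end{proof}

\section{An obstruction at the generic point}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $C$ be a smooth projective curve of genus $2$, let $S=\operatorname{Pic}^5(C)$, and let $\mathcal P$ be a Poincar\'e line bundle on $C\times S$. Put
\[X=\operatorname{Proj}_S R[t],\qquad R=\bigoplus_{m\ge0}\mathrm{pr}_{S*}\mathcal P^{\otimes m},\qquad\deg t=1,\]
where the direct images are underived. This is the family of projective cones over $C$, polarized by the line bundles of degree $5$. It is a normal projective fourfold whose singular locus is the vertex section $S$. The link bundle $\ell:L\to S$ is the circle bundle of $\mathcal P^{-1}$ over $C\times S$.

Suppose that there is a middle perversity intersection space complex for a stratification with open stratum $X\setminus S$. Some dense Zariski open subset $S^\circ\subset S$ is a stratum. Let $L^\circ=\ell^{-1}(S^\circ)$. We use ordinary degrees. Since $\qq(4)=1$, axioms (c) and (d) show that the truncation of $\ell_*\Q_{L^\circ}$ in degrees $\le1$ is a direct summand. Each fibre of $\ell$ is a circle bundle over $C$ with nonzero Euler number, so it has the same $H^0$ and $H^1$ as $C$. It follows that the pull-back
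\begin{equation}\label{eq:inj}
H^{\le1}(C)\otimes H^*(S^\circ)\longrightarrow H^*(L^\circ)
\end{equation}
is injective. We show, with complex coefficients, that this is false.

Write $e=c_1(\mathcal P)=5\omega+\nu+\epsilon$, where $\omega$ is the class of a point of $C$, $\nu\in H^1(C)\otimes H^1(S)$ and $\epsilon\in H^2(S)$. For $\lambda\in H^1(C)$ define $\hat\lambda\in H^1(S)$ by $\nu\lambda=\omega\hat\lambda$. As $\mathcal P$ is a Poincar\'e bundle, $\lambda\mapsto\hat\lambda$ is an isomorphism of Hodge structures. Let $\lambda,\mu$ be a basis of the holomorphic one-forms on $C$. The class
\[x=e\,(5\lambda-\hat\lambda)=5\epsilon\lambda-\nu\hat\lambda-\epsilon\hat\lambda\]
lies in the source of \eqref{eq:inj}. It maps to zero, being a multiple of the Euler class. Since $\mu\lambda=0$, the component of $\mu x$ in $H^2(C)\otimes H^2(S^\circ)$ is $-\omega\hat\mu\hat\lambda$.

Now $\hat\mu\hat\lambda$ is a nonzero holomorphic two-form on the surface $S$. The kernel of $H^2(S)\to H^2(S^\circ)$ is spanned by classes of curves, which have type $(1,1)$. So $\hat\mu\hat\lambda$ stays nonzero on $S^\circ$, and $x\ne0$ there. This contradicts the injectivity of \eqref{eq:inj}.
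\end{proof}

For this fourfold the complex $\IS_{\mm}$ of Theorem~\ref{thm:A}, with $U=X\setminus S$, has nonzero excess at the generic point of $S$. Theorem~\ref{thm:B} removes the excess at the cost of new strata in the regular part.

\begin{thebibliography}{BeBM}
\bibitem[AEF]{AEF} M. Agust\'in, J. T. Essig, J. Fern\'andez de Bobadilla, \emph{Self-dual intersection space complexes}, arXiv:2005.14616.
\bibitem[AF]{AF} M. Agust\'in, J. Fern\'andez de Bobadilla, \emph{Intersection space constructible complexes}, Doc. Math. 25 (2020); arXiv:1804.06185.
\bibitem[Bal]{Bal} P. Balmer, \emph{Triangular Witt groups. Part I: The 12-term localization exact sequence}, K-Theory 19 (2000).
\bibitem[Ban]{Ban} M. Banagl, \emph{Intersection spaces, spatial homology truncation, and string theory}, Lecture Notes in Math. 1997, Springer, 2010.
\bibitem[BBM]{BBM} M. Banagl, N. Budur, L. Maxim, \emph{Intersection spaces, perverse sheaves and type IIB string theory}, Adv. Theor. Math. Phys. 18 (2014).
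\bibitem[BC]{BC} M. Banagl, B. Chriestenson, \emph{Intersection spaces, equivariant Moore approximation and the signature}, J. Singul. 16 (2017).
\bibitem[BM]{BM} M. Banagl, L. Maxim, \emph{Intersection spaces and hypersurface singularities}, J. Singul. 5 (2012).
\bibitem[Be1]{Be1} A. Beilinson, \emph{On the derived category of perverse sheaves}, Lecture Notes in Math. 1289, Springer, 1987, 27--41.
\bibitem[Be2]{Be2} A. Beilinson, \emph{How to glue perverse sheaves}, ibid., 42--51.
\bibitem[BeBM]{BeBM} A. Beilinson, R. Bezrukavnikov, I. Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. 4 (2004); arXiv:math/0301098.
\bibitem[Bo]{Bo} M. Bondarko, \emph{Weight structures vs. t-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).
\bibitem[Ge]{Ge} C. Geske, \emph{Algebraic intersection spaces}, arXiv:1802.03871.
\bibitem[GG]{GG} M. Green, P. Griffiths, \emph{An interesting 0-cycle}, Duke Math. J. 119 (2003).
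\bibitem[Mu]{Mu} D. Mumford, \emph{Rational equivalence of 0-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).
\bibitem[Ra]{Ra} A. Ranicki, \emph{The algebraic theory of surgery I. Foundations}, Proc. London Math. Soc. 40 (1980).
\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).
\bibitem[SW]{SW} J. Sch\"urmann, J. Woolf, \emph{Witt groups of abelian categories and perverse sheaves}, arXiv:1803.06755.
\bibitem[Ve]{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976).
\end{thebibliography}

\end{document}
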